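# Stabilizing Disorder-Free Localization with Arbitrarily Weak Protection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder-free localization relies on conserved background charges, which gauge-breaking errors set in motion. Existing protection schemes rest on a Zeno limit, in which the protection strength $V$ dominates every coupling of the gauge theory. Here we prove that in the spin-$S$ $\mathrm U(1)$ quantum link model the protection needs to dominate only the error strength $\lambda$. An explicit periodic single-body term, of almost any strength $V>0$, stabilizes localization to arbitrarily high order in $\lambda$, and up to times $V^{-1}\exp[c\ln^2(V/\lambda)]$. The bounds contain neither the gauge-theory couplings nor the system size. They hold for arbitrary finite-range errors, provided that sites of extremal charge, which block the ideal dynamics, occur in the initial state at a positive density throughout the chain. Against worst-case errors, both the threshold $V\sim\lambda$ and the form of the lifetime are optimal.

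---

*Introduction.—* An isolated interacting system usually loses the memory of its initial state [1], unless strong quenched disorder intervenes [2]. Gauge theories offer another way to retain it. When the initial state spreads over many superselection sectors, the background charges act as a random potential, and a clean system displays disorder-free localization (DFL) [3,4]. In quantum link models the effect is largely kinematic, because certain values of the charge obstruct all motion nearby [5,6].

Errors that couple the sectors destroy DFL [7]. Halimeh, Zhao, Hauke, and Knolle [8] countered them with a uniform single-body protection term [9]. Their Zeno estimate has an error $\propto tV_0^2L^2/V$, where $L$ is the system size and $V_0$ includes all couplings of the ideal theory. Their numerics at $L=4$ gave a lifetime $\propto V^2/(\lambda^2J)$, with $J$ the hopping, and they left the thermodynamic limit open. Later schemes use pseudogenerators [10], a Stark potential that grows with $L$ [11], or fast driving [12]. Separately, superpolynomial memory times have been proved for weak perturbations of nonresonant classical Hamiltonians [13,14] and of the Anderson-localized harmonic chain [15].

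The analytic arguments for these protection schemes treat the gauge-theory couplings as small. So would an application of Refs. [13,14]. They give no control when $V\lesssim J$. There an error can draw the energy it needs from the gauge-invariant dynamics, and the golden rule suggests a lifetime of order $\lambda^{-2}$.

In this Letter, we show that DFL removes this decay channel. The blocked sites cut the chain into finite pieces with discrete spectra, so an arbitrarily weak protection can detune the errors, which in turn preserves the blocked sites. We prove this to arbitrarily high order in $\lambda$, with no expansion in $J$ and uniformly in $L$. All proofs are in the Supplemental Material (SM).

*Model.—* We consider the quantum link model of Ref. [8] on a ring of $L$ sites,

$$
H_0=\sum_j\Big[\frac{J}{2\sqrt{S(S+1)}}\big(\sigma_j^-s^+_{j,j+1}\sigma^-_{j+1}+\text{H.c.}\big)+\frac\mu2\sigma_j^z+\frac{\kappa^2}{2}(s^z_{j,j+1})^2\Big].\tag{1}
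$$

The gauge generators are $G_j=(-1)^jQ_j$, where

$$Q_j=n_j+s^z_{j-1,j}+s^z_{j,j+1},\qquad n_j=(\sigma^z_j+1)/2 .$$

The charge $Q_j$ takes $d=4S+2$ values. We call site $j$ *frozen* when $Q_j$ is extremal, that is, equal to $2S+1$ or $-2S$. Its matter spin and both its links are then fully polarized in the same direction, and both adjacent hopping terms annihilate the state.

An operator is *supported* on a set of consecutive sites if it acts only on them and on the links between them. The errors are

$$
\lambda H_1=\lambda\sum_x u_x,\qquad u_x=u_x^\dagger,\qquad\|u_x\|\le1,\tag{2}
$$

where $u_x$ is supported on $x,\dots,x+R-1$ and is otherwise arbitrary. The errors of Ref. [8] have this form with $R=2$, after rescaling $\lambda$ by a factor below 3. The full Hamiltonian is $H=H_0+\lambda H_1+VH_G$, with the protection

$$
VH_G=V\sum_jc_jQ_j,\qquad c_j=d^{-(j\bmod p)}.\tag{3}
$$

This term is static, single-body, free of disorder, and invariant under translation by $p$ sites. It is a periodic repetition of a geometric sequence, in the spirit of the compliant sequences of Ref. [9]. For $p=1$ it is the protection of Ref. [8].

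We must exclude values of $V$ that resonate with the spectrum of a short segment. The remaining values are called *$p$-nonresonant* (SM, Sec. I). They depend on $H_0$ and $p$, but not on the errors or on $L$. They fill all but a fraction $d^{-p}$ of any interval $[V_1,2V_1]$, however small $V_1$ is. Almost every $V>0$ is $p$-nonresonant for all large $p$.

*Quench dynamics.—* Set

$$\epsilon=\lambda/V,\qquad \zeta=\epsilon^{-1/[8(R+2)]},\qquad \xi=\lfloor\epsilon^{-1/4}\rfloor .$$

A *window* $\Omega$ is a set of $p$ consecutive sites, and $N_\Omega$ counts its frozen sites. A *wall* is a window with all sites frozen. The initial state enters our bound through two numbers. The first is

$$
\eta=\max_\Omega\big\|\zeta^{-N_\Omega}\psi_0\big\| ,\tag{4}
$$

which is small when every window holds many frozen sites. The second, $\nu$, is the probability in $\psi_0$ that one of the two stretches of $\xi$ sites flanking the observable contains no wall. We set $\nu=0$ if $L\le3\xi$ or if the observable is a function of the charges.

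**Theorem.** *Let $p\ge R\ge2$, and let $L\ge4p$ be a multiple of $p$. Let $V$ be $p$-nonresonant and $\epsilon\le d^{-40p}$. Then there is an exact gauge theory*

$$
H_{\rm eff}=H_0+VH_G+Z,\qquad [Z,G_j]=0\quad\forall j,\tag{5}
$$

*where $Z$ has range at most $p$ and local strength at most $2\lambda\epsilon^{-1/4}$, with the following property. For every state $\psi_0$, every observable $O$ with $\|O\|\le1$ supported on at most $\xi$ consecutive sites, and every $t\ge0$,*

$$
\Big|\langle e^{iHt}Oe^{-iHt}\rangle_{\psi_0}-\langle e^{iH_{\rm eff}t}Oe^{-iH_{\rm eff}t}\rangle_{\psi_0}\Big|\le\epsilon^{1/4}+2\nu+\eta Vt(1+\lambda t).\tag{6}
$$

The right-hand side contains none of $J$, $\mu$, $\kappa$, and $L$. The emergent theory is strictly localized, since none of its terms crosses a wall. The protection does not enter the dynamics of gauge-invariant observables under $H_{\rm eff}$, because it commutes with them and with $H_0+Z$.

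We apply the theorem to product states with a matter pattern $\sigma^z_j=z_j=\pm1$. In the *unpinned* states, used in Ref. [8], all links point along $x$. In the *pinned* states, the two links of every $r$th site are instead aligned with its matter spin, where $r\ge3$ divides $p$. Pinning concerns only the initial state, and errors act on these sites as on any other. For $S=1/2$, a pinned state is a superposition of $2^{L(1-2/r)}$ sectors.

As in Ref. [8], localization is measured by the imbalance

$$
\mathcal I(t)=\frac1{Lt}\int_0^tds\sum_jz_j\langle n_j(s)\rangle .\tag{7}
$$

Its average $\overline{\mathcal I}$ over all matter patterns tests local memory, and vanishes if the pattern has been forgotten.

**Corollary.** *Under the hypotheses of the theorem, let*

$$
t_*=\frac1V\Big(\frac V\lambda\Big)^{\alpha},\qquad\alpha=\frac{p}{16\,r(R+2)}\ge1 .\tag{8}
$$

*(a) For pinned states, any $L$, and $t\le t_*$, every observable $O$ of the theorem that is a function of the charges stays within $2\epsilon^{1/4}$ of its initial value. For $S=1/2$,*

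$$
\overline{\mathcal I}(t)\ge\tfrac1{12}-2\epsilon^{1/4}.\tag{9}
$$

*For $S=1/2$, $r=3$, and the half-filled domain-wall pattern, $\mathcal I(t)\ge\frac16-\frac1L-2\epsilon^{1/4}$.*

*(b) For unpinned states with $S=1/2$ and $L\le e^{p/128}$, the charge bound and Eq. (9) hold with $r=16$ in Eq. (8), up to an additional error $5e^{-p/256}$.*

*(c) Replace $\lambda$ by $V_0=\lambda+|J|+|\mu|+\kappa^2S^2$, also in $\epsilon$, and set $r=1$ in Eq. (8). Then no $V$ needs to be excluded, and the charge bound holds for every initial state and every $L$. Equation (9) holds for unpinned states up to an additional error $2^{-L}$.*

Part (a) is our main result. Fix $J$ and almost any $V>0$, for instance $V\ll J$. For every $k$, some fixed unit cell then gives a lifetime of at least order $\lambda^{-k}$ as $\lambda\to0$. Taking $p$ as large as the theorem permits, $p\simeq\ln(V/\lambda)/(40\ln d)$, gives

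$$
t_*=V^{-1}\exp\!\big[c\ln^2(V/\lambda)\big],\qquad c\simeq\frac{1}{640\,r(R+2)\ln d}.\tag{10}
$$

The pinning can be made vanishingly sparse. With $p=r^2$, the fraction of modified links tends to zero with $\lambda$, while $\ln(Vt_*)$ still grows as $\ln^{3/2}(V/\lambda)$.

Part (b) dispenses with pinning for sizes up to a small power of $V/\lambda$. Part (c) is the Zeno regime. It shows that single-body protection of the states of Ref. [8] survives the thermodynamic limit, once the unit cell is enlarged. It is close in content to Refs. [13,14], and we include it because it follows from the same proof.

The mechanism has two ingredients. First, the ideal dynamics spreads an error only as far as the nearest frozen sites. Every process confined to $p$ sites therefore has finitely many frequencies, which Eq. (3) shifts away from zero, and such processes can be removed exactly. Second, a longer process must cross the frozen sites of an entire window. Each crossing costs a power of $\lambda/V$, and a larger $J$ does not lower this cost.

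These scalings cannot be improved for general errors.

**Proposition.** *Let the coefficients $|c_j|\le1$ and the parameters of $H_0$ be arbitrary. Let $n$ be the smallest positive integer with $16nV\le(2^n-1)\lambda$. If $c_j$ has period $p$, replace $n$ by $\min(n,p+1)$. For $L\ge6n+8$ there are an error with $R=8$ and a product state with no two adjacent unfrozen sites, for which one charge has changed with probability at least $9/10$ at some time*

$$
t\le\lambda^{-1}\big[C(1+nV/\lambda)\big]^{2n},\tag{11}
$$

*where $C$ is a numerical constant.*

Thus $V\lesssim\lambda$ gives no protection beyond $t\sim1/\lambda$. A unit cell $p$ gives at most $(V/\lambda)^{O(p)}$, so it must be enlarged to reach higher orders. No bounded static sequence exceeds $\exp[O(\ln^2(V/\lambda))]$.

*Summary.—* We have shown that stabilizing DFL does not require a Zeno limit. In states with enough frozen sites, the threshold for single-body protection is set by the errors alone. The localized dynamics then follows an exact gauge theory for times beyond any power of $1/\lambda$, at every system size.

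Our constants are not optimized and are far too large to serve as experimental estimates. We have treated static coherent errors in one dimension. We have also not proved a superpolynomial lifetime for unpinned states when $V\ll J$ and $L\to\infty$ together. Those states contain rare long stretches without frozen sites, which may act as mobile thermal bubbles [16]. Whether they limit the lifetime to a power law remains open.

---

# Supplemental Material

We use a local Schrieffer–Wolff transformation in weighted norms, as in Refs. [13,14,17], and an exponential conjugation in the manner of Combes and Thomas [18]. The new elements are an expansion in operators bounded by frozen sites, a norm that counts those sites, and a dynamical estimate that needs no $J$-dependent light cone.

## I. Nonresonant protection strengths

An *arc* $I$ is a set of consecutive sites, possibly the whole ring. Let $\mathcal H_I$ be the space of its matter spins and all adjacent links, including the two *outer* links. For a proper arc, $\dim\mathcal H_I=d^{|I|+1}/2$. Write $D=H_0+VH_G$ and

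$$
D_I=H_I+V\sum_{j\in I}c_jQ_j ,
$$

where $H_I$ collects the terms of $H_0$ supported on $I$. The operator $D_I$ commutes with the charges on $I$ and with $s^z$ on the outer links.

We call $V$ *$p$-nonresonant* if, for every arc with $|I|\le p$, any two eigenvalues of $D_I$ that belong to different charge strings $g\ne g'$ differ by at least $Vd^{-5p}$.

Such a difference equals $\omega+V\sum_jc_j(g_j-g'_j)$, where $\omega$ does not depend on $V$. The sites of $I$ are distinct modulo $p$, and $|g_j-g_j'|\le d-1$. Hence $d^{p-1}\sum_jc_j(g_j-g_j')$ is an integer whose lowest nonzero base-$d$ digit cannot cancel, and

$$
\Big|\sum_jc_j(g_j-g'_j)\Big|\ge d^{1-p}.\tag{S1}
$$

Each pair of eigenvalues therefore excludes a length at most $4V_1d^{-4p-1}$ from $[V_1,2V_1]$. Up to translations by $p$, the number of pairs is at most

$$p\sum_{m\le p}d^{2m+2}/8\le p\,d^{2p+2}/4 .$$

The excluded fraction is thus at most $p\,d^{1-2p}\le d^{-p}$. This is summable in $p$, so the Borel–Cantelli lemma gives the statement for almost every $V$.

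## II. Emergent gauge theory

### Blocks

Let $P_g$ project on the charge string $g$ on an arc $I$. A *block* with label $\beta=(I,g,g')$ is an operator $X_\beta=P_{g'}X_\beta P_g$ on $\mathcal H_I$ that commutes with $s^z$ on the outer links. It commutes with all $Q_j$ with $j\notin I$, and blocks on disjoint arcs commute.

A site $j\in I$ is *marked* if $g_j\neq g_j'$ or $g_j$ is extremal. Let $m_\beta$ be the number of marked sites. A block is *short* if $|I|\le p$, and *long* otherwise. It is *sealed* if the charges at both ends of $I$ are extremal and unchanged.

An *expansion* $X$ is a family of blocks, one per label, in which every nonzero short block is sealed. It represents the operator $\sum_\beta X_\beta$, and it is Hermitian if $X_{(I,g,g')}^\dagger=X_{(I,g',g)}$. Its norm is

$$
\|X\|_\zeta=\max_j\sum_{\beta:\,I\ni j}\zeta^{m_\beta}\|X_\beta\| .\tag{S2}
$$

A nonzero product of two blocks on overlapping arcs is a single block on their union. A site marked in the product is marked in at least one factor, so $m_\beta$ is subadditive. If the product is short, then both factors are short, hence sealed, and the product is sealed too. Commutators of expansions, formed from the overlapping pairs, are therefore expansions.

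Suppose that the blocks of $K$ have at most $p$ sites and those of $X$ at most $\ell$ sites. A given site of the union lies in one of the two factors. Summing first over the other factor gives

$$
\|[K,X]\|_\zeta\le2(p+\ell)\,\|K\|_\zeta\|X\|_\zeta .\tag{S3}
$$

### Expansion of the errors

On each side of the support of $u_x$, read the charges outward. Stop at the first frozen site, or after $p$ sites. The projectors on the strings read in this way are orthogonal, sum to the identity, and commute with $u_x$. There are at most $d^p$ strings on each side.

Resolve also the initial and final charges on the $R$ sites of the support. This splits $u_x$ into at most $d^{2p+2R}\le d^{4p}$ blocks. Each has norm at most 1, at most $3p$ sites, and at most $R+2$ marked sites. A short block arises only if both searches end at frozen sites, so it is sealed.

A given site lies in the blocks of at most $3p\le d^p$ values of $x$. We obtain a Hermitian expansion $W$ of $\lambda H_1$ with

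$$
\|W\|_\zeta\le d^{5p}\zeta^{R+2}\lambda\le w,\qquad w\equiv\lambda\epsilon^{-1/4}.\tag{S4}
$$

### Inverting the commutator with $D$

For a sealed short block,

$$
[D,X_\beta]=[D_I,X_\beta].\tag{S5}
$$

Indeed, the hopping terms on the outer links annihilate $X_\beta$ from both sides, because the end sites are frozen. All other terms of $D-D_I$ commute with $X_\beta$. Equation (S5) holds for every $J$.

Let $Y$ be a Hermitian expansion consisting of short blocks with $g\ne g'$. Work in a joint eigenbasis of $D_I$, the charges, and the outer link fields. Define $K_\beta$ by dividing each matrix element of $Y_\beta$ by the corresponding eigenvalue difference of $D_I$.

Then $K_\beta$ is a sealed block with the same label, $K$ is anti-Hermitian, and $[D,K]=Y$. Passing through the Hilbert–Schmidt norm costs a factor $\sqrt{\dim\mathcal H_I}\le d^p$. Nonresonance therefore gives $\|K\|_\zeta\le d^{6p}\|Y\|_\zeta/V$. If $\|Y\|_\zeta\le2w$, then

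$$
32p\|K\|_\zeta\le64p\,d^{6p}\epsilon^{3/4}\le d^{10p}\epsilon^{3/4}\le\epsilon^{1/2}.\tag{S6}
$$

### Removing all short gauge-breaking terms

Expanding the conjugation gives

$$
e^KHe^{-K}=D+W-Y+\Gamma(Y),\qquad
\Gamma(Y)=\sum_{k\ge1}\frac{\mathrm{ad}_K^k}{k!}\Big(W-\frac{Y}{k+1}\Big).\tag{S7}
$$

The last bracket has norm at most $2w$, and its blocks have at most $3p$ sites. By Eq. (S3), the $i$th commutator costs at most $2(i+3)p\|K\|_\zeta\le8ip\|K\|_\zeta$. Hence

$$
\|\Gamma(Y)\|_\zeta\le2w\sum_{k\ge1}\big(8p\|K\|_\zeta\big)^k\le\epsilon^{1/2}w .\tag{S8}
$$

Let $\mathsf P$ keep only the short blocks with $g\neq g'$. The allowed $Y$ with $\|Y\|_\zeta\le2w$ form a compact convex subset of a finite-dimensional real vector space. By Eqs. (S4) and (S8), the map $Y\mapsto\mathsf P[W+\Gamma(Y)]$ sends this set into itself. It is continuous because the series converges uniformly. Brouwer's theorem provides a fixed point, at which

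$$
e^KHe^{-K}=D+Z+E,\qquad\|Z\|_\zeta,\ \|E\|_\zeta\le2w.\tag{S9}
$$

Here $Z$ consists of short blocks with $g=g'$, and $E$ consists of long blocks. Both are Hermitian. This defines $H_{\rm eff}=D+Z$, which commutes with every charge.

## III. Bound on the quench dynamics

### Two estimates

For a window $\Omega$ and a block $X_\beta$, we have $\zeta^{-N_\Omega}X_\beta\zeta^{N_\Omega}=\zeta^kX_\beta$ with $|k|\le m_\beta$. Moreover, $k=0$ unless the block meets $\Omega$.

Let $\chi(s)$ evolve under a gauge-invariant Hamiltonian plus a Hermitian expansion $X(s)$. Only the non-Hermitian operator $\zeta^{-N_\Omega}X\zeta^{N_\Omega}-X$ can change the norm of $\zeta^{-N_\Omega}\chi$. Therefore

$$
\frac{d}{ds}\big\|\zeta^{-N_\Omega}\chi\big\|\le\Big(\sum_{\beta:\,I\cap\Omega\ne\emptyset}\zeta^{m_\beta}\|X_\beta(s)\|\Big)\big\|\zeta^{-N_\Omega}\chi\big\| .\tag{S10}
$$

The sum is at most $p\|X(s)\|_\zeta$. Apply this to the flow $e^{sK}$ and use Eq. (S6). The state $\chi_0=e^K\psi_0$ then obeys $\|\zeta^{-N_\Omega}\chi_0\|\le e^{1/32}\eta$ for all windows.

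Next, let the arc of a block $E_\beta$ contain $\Omega$. On the range of $P_g$, the number $N_\Omega$ is a constant no larger than $m_\beta$. So for any vector $\chi$,

$$
\|E_\beta\chi\|\le\zeta^{m_\beta}\|E_\beta\|\,\big\|\zeta^{-N_\Omega}\chi\big\| .\tag{S11}
$$

### An auxiliary evolution

Fix $t$. Let $A$ be the support of $O$ together with $\xi$ sites on each side, or the whole ring if $L\le3\xi$. In both cases $|A|\le3\xi$.

The state $\chi(s)=e^Ke^{-iHs}\psi_0$ evolves under $H_{\rm eff}+E$. We compare it with a state $\chi'(s)$ that also starts at $\chi_0$. In its evolution, a block of $E$ is switched on at time $s$ only if

$$
\mathrm{dist}(I,A)>v(t-s),\qquad v=4p^2w .\tag{S12}
$$

Blocks are thus switched on from the outside inward, and blocks that meet $A$ are never on.

Consider a block that is still off at time $s$. Being long, it contains a window $\Omega$ that includes its site nearest to $A$. Every block that meets $\Omega$ lies at distance at most $v(t-s)+p$ from $A$. Each of these has therefore been on for a time at most $p/v$. Equation (S10) gives

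$$
\big\|\zeta^{-N_\Omega}\chi'(s)\big\|\le e^{1/32}\,e^{2pw\cdot p/v}\,\eta\le2\eta .
$$

Every block that is off contains one of the at most $3\xi+2v(t-s)$ sites within distance $v(t-s)$ of $A$. Duhamel's formula and Eq. (S11) now yield

$$
\|\chi(t)-\chi'(t)\|\le\int_0^t\!ds\,\big[3\xi+2v(t-s)\big]\,2w\cdot2\eta=4w\eta\,(3\xi t+vt^2).
$$

We insert $w$, $v$, and $\xi$, and use $32p^2\le\epsilon^{-1/2}$. The result is

$$
2\|\chi(t)-\chi'(t)\|\le\eta\,\epsilon^{-1/2}\big[24\lambda t+32p^2(\lambda t)^2\big]\le\eta Vt(1+\lambda t).\tag{S13}
$$

### Localization of the observable

If $L\le3\xi$ or $O$ is a function of the charges, set $\Pi=1$. Otherwise let $\Pi$ project on the event that both flanks of $O$ in $A$ contain a wall. Then $\Pi$ commutes with $O$ and $H_{\rm eff}$, and $\langle1-\Pi\rangle_{\psi_0}=\nu$.

Say that an operator is *confined* to $A$ if it acts on $\mathcal H_A$ and commutes with $s^z$ on the outer links. We claim that

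$$O_\Pi(\tau)=e^{iH_{\rm eff}\tau}O\Pi e^{-iH_{\rm eff}\tau}$$

is confined to $A$ for all $\tau$. This is immediate in the two cases where we set $\Pi=1$.

In the remaining case, resolve $\Pi$ according to the positions and charges of the nearest wall on each side. On each resulting subspace, the spins of both walls, including their adjacent links, are in a fixed product state that every term of $H_{\rm eff}$ preserves.

Let $H_{\rm in}$ collect the terms whose arcs contain a site between the walls. These arcs have at most $p$ sites, so they end inside the walls and lie in $A$. On the subspace, $H_{\rm in}$ and $O$ act only between the walls, while $H_{\rm eff}-H_{\rm in}$ acts only outside them. Thus $H_{\rm in}$ alone evolves $O$, which proves the claim.

Blocks that are on are disjoint from $A$, so they commute with $\Pi$ and with $O_\Pi(\tau)$. It follows that

$$
\langle O\Pi\rangle_{\chi'(t)}=\langle O_\Pi(t)\rangle_{\chi_0},\qquad\langle\Pi\rangle_{\chi'(t)}=\langle\Pi\rangle_{\chi_0}.\tag{S14}
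$$

Conjugation by $e^{\pm K}$ changes an operator of norm at most 1 that is confined to $A$ by at most $\delta=2|A|\,\|K\|_\zeta$. Equation (S6) gives $3\delta\le\epsilon^{1/4}$.

We now pass from the first expectation value in Eq. (6) to the second:

1. Replace it by $\langle O\rangle_{\chi(t)}$, at cost $\delta$.
2. Replace $\chi(t)$ by $\chi'(t)$, at the cost in Eq. (S13).
3. Replace $O$ by $O\Pi$, at cost $\langle1-\Pi\rangle_{\chi_0}\le\nu+\delta$.
4. Use Eq. (S14) and replace $\chi_0$ by $\psi_0$, at cost $\delta$.
5. Remove $\Pi$, at cost $\nu$.

The sum of these errors gives Eq. (6). ∎

## IV. Initial states and imbalance

### Pinned states

Every window contains at least $p/r$ frozen sites, so $\eta\le\zeta^{-p/r}=\epsilon^{2\alpha}$. For $t\le t_*$, the last term of Eq. (6) is at most $\epsilon^\alpha+\epsilon\le2\epsilon$. Functions of the charges are conserved by $H_{\rm eff}$, which proves the charge bound in (a).

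Now take $S=1/2$ and average over matter patterns. A given window is a wall with probability at least $4^{-p}$. Windows separated by $p$ sites are independent. Hence

$$\overline\nu\le2\exp\big(-4^{-p}\lfloor\xi/2p\rfloor\big)\le2\exp(-\epsilon^{-1/8})\le\epsilon .$$

By Eq. (6), replacing $H$ by $H_{\rm eff}$ changes $\overline{\mathcal I}$ by less than $2\epsilon^{1/4}$.

Under $H_{\rm eff}$, the operator $\sigma^z_j(s)$ commutes with all charges. For a fixed matter pattern, the charges and one pinned link determine all links. Cross terms between different link configurations therefore vanish, and

$$
\overline{z_j\langle n_j(s)\rangle}=\tfrac12\,\mathrm{Tr}\big[\rho\,\sigma^z_j\,\sigma^z_j(s)\big].\tag{S15}
$$

Here $\rho$ is the normalized projector on the sectors in which all pinned sites are frozen. It commutes with $H_{\rm eff}$ and with $\sigma_j^z$. The trace thus equals $\int\cos(\omega s)\,d\varrho(\omega)$ for a probability measure $\varrho$.

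Following Mazur [19], we bound the weight of $\varrho$ at $\omega=0$ with the conserved operator $q=2Q_j-1$:

$$
\varrho(\{0\})\ge\frac{(\mathrm{Tr}\,\rho\,\sigma_j^zq)^2}{\mathrm{Tr}\,\rho\,q^2}\ge\frac13 .
$$

The ratio equals $1/3$ at an unpinned site, where $q$ is a sum of three independent signs. It equals 1 at a pinned site. Since $\sin x/x\ge-1/4$, the time average of the trace is at least $\frac13-\frac14\cdot\frac23=\frac16$. This proves Eq. (9).

For the domain wall with $r=3$, let $F_j$ project on the frozen state of site $j$ with matter spin $z_j$. Then $z_j\sigma^z_j\ge2F_j-1$. Initially $\langle F_j\rangle$ equals 1 on pinned sites and $1/2$ on the others, with at most one exception at each domain boundary. Its spatial mean is therefore at least $2/3-1/L$. The charge bound for $F_j$, together with $\sum_jz_j=0$, gives the stated imbalance.

### Unpinned states

For any matter pattern, alternate sites are frozen independently with probability $1/4$. By the Chernoff bound, a window has fewer than $p/16$ frozen sites with probability at most $e^{-p/64}$.

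Project $\psi_0$ on the sectors with no such window, and normalize. This changes any expectation value, under either evolution, by at most $2\sqrt L\,e^{-p/128}\le2e^{-p/256}$. The projected state has $\eta\le\zeta^{-p/16}$, and $\nu=0$ because $L\le\xi$.

For the original state, Eq. (S15) holds with $\rho$ the maximally mixed state, up to an error $2^{-L}$. This error comes from the two alternating link configurations, the only pair with equal charges. Adding the errors proves (b).

### Strong protection

Move all of $H_0$ into the errors, which then have strength at most $V_0$, so that $D=VH_G$. By Eq. (S1), every $V$ is nonresonant. Equation (S5) now holds for every block.

We may therefore count every charge value as extremal in the definitions of marked sites, sealed blocks, the searches in Sec. II, and $N_\Omega$. Walls keep their original meaning. Sections II and III apply unchanged, and $\eta=\zeta^{-p}$ for every state. The bound on $\overline\nu$ and the Mazur argument above then give (c). ∎

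## V. Upper bound on the lifetime

Set every link to $s^z=S$ and fill all matter sites except for isolated holes. Every filled site is then frozen, and every hopping term annihilates the configuration. At fixed hole number, its energy under $D$ is a constant minus $V\sum_{\rm holes}c_j$.

Introduce $n$ *registers* $i=0,\dots,n-1$, each a hole on site $6i+3$ or $6i+4$. The $2^n$ register settings have energies in an interval of length $2nV$. Two distinct settings $a$ and $b$ therefore differ in energy by at most $2nV/(2^n-1)\le\lambda/8$.

If instead $n=p+1$ and $c_j$ has period $p$, exchanging the values of registers $0$ and $p$ gives an exactly degenerate pair. In either case, discard any leading registers on which $a$ and $b$ agree and shift the origin. They then differ in register 0.

Add one more hole at site 0, and move it along the route

$$
0\to6\to\dots\to6n\to6(n-1)+1\to\dots\to7\to0 .
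$$

On the way out, it changes each register from $a$ to $b$ as it passes. This defines configurations $|0\rangle,\dots,|2n\rangle$, all with isolated holes. Each is identified by the position of the moving hole and, when that position is 0, by register 0.

Each step is therefore generated by an operator $|\text{out}\rangle\langle\text{in}|$ on the eight sites $6i,\dots,6i+7$ that acts on only one configuration of the list. The same is true of its adjoint. Include these operators and their adjoints in the error, with amplitude $h=\theta\lambda$ for a small numerical constant $\theta$.

Include also local diagonal terms of size at most $\lambda/4$, and measure energies from $|0\rangle$. Use these terms to give every intermediate configuration an energy of modulus at least $\lambda/4$, and to give $|2n\rangle$ an adjustable energy $y\in[-\lambda/8,\lambda/8]$. The resulting error satisfies Eq. (2) with $R=8$.

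The span of the $2n+1$ configurations is invariant under $H$. On it, $H$ is a real tridiagonal matrix with off-diagonal entries $h$ and spectral width $B=O(nV+\lambda)$. Its eigenvalues $\omega_k$ are simple. Exactly two of them have modulus at most $\lambda/8+2h$, and their eigenvectors lie within $O(\theta)$ of the span of $|0\rangle$ and $|2n\rangle$.

As $y$ sweeps its range, the lower of these eigenvectors passes continuously from $|2n\rangle+O(\theta)$ to $|0\rangle+O(\theta)$. For some $y$ its two weights are equal, and the two eigenvectors are $(|0\rangle\pm|2n\rangle)/\sqrt2+O(\theta)$. Let $\Delta$ be their splitting. At time $\pi/\Delta$, the state $|0\rangle$ has become $|2n\rangle+O(\theta)$ up to a phase. For small $\theta$, the charge $Q_3$ has then changed with probability at least $9/10$.

It remains to bound $\Delta$. The corner element of the resolvent is $h^{2n}/\prod_k(z-\omega_k)$. Its residue at an eigenvalue $\omega_l$ is a product of two components of a normalized eigenvector, so

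$$\prod_{k\ne l}|\omega_l-\omega_k|\ge h^{2n}.$$

Hence $\Delta\ge h^{2n}/B^{2n-1}$, which gives Eq. (11). ∎
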